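\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\od}{\overset{{\rm d}}{=}}
\newcommand{\dod}{\overset{{\rm d}}{\longrightarrow}}

\begin{document}

\title[Strongly sparse random environment: a short proof]{A short proof of the
limit theorems for random walks in a strongly sparse random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nearest neighbor walk on the integers is symmetric except at the points of a
renewal sequence, where it feels a random drift. For gaps with infinite mean and
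regularly varying tail, Buraczewski, Dyszewski, Iksanov and Marynych obtained four
annealed limit theorems through a tail analysis of a branching process. We give a
short common proof under weaker hypotheses. The quenched Laplace transform of a
hitting time is written in terms of a one-dimensional Markov chain, and a single
explicit test function determines its average. Apart from textbook facts, only the
Kesten--Goldie theorem is used. We also show that, in the diffusive regime, the
limit previously stated for the position of the walk belongs to its running
maximum, and we find the true limit of the position.
\end{abstract}

\keywords{Convergence in distribution, perpetuity, random walk in a random
environment, Riccati recursion, sparse random environment}
\subjclass[2020]{Primary: 60K37; Secondary: 60F05}

\maketitle

\section{Introduction}

Placing random drifts on a thin set of sites can change the long-time behavior of a
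simple random walk completely. This article concerns sets so thin that the distance
between consecutive sites has infinite mean. The limit theorems for this model are
due to Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM}. Our purpose is to
prove them by a much shorter argument.

For $\omega=(\omega_i)_{i\in\Z}\in(0,1)^\Z$, let $\P_\omega$ be the (quenched) law
of the Markov chain $X=(X_n)_{n\ge0}$ which starts at $0$ and steps from $i$ to
$i+1$ with probability $\omega_i$, and to $i-1$ otherwise. When $\omega$ is random,
averaging over it gives the annealed law $\P$. Let $(\xi_k,\lambda_k)_{k\in\Z}$ be
independent copies of a vector $(\xi,\lambda)$ with values in $\N\times(0,1)$; its
two coordinates may be dependent. Define the \emph{marked sites} by $S_0=0$ and
$S_k-S_{k-1}=\xi_k$, and put
\[
\omega_{S_k}=\lambda_{k+1}\quad(k\in\Z),\qquad
\omega_i=1/2\quad\text{at all other sites}.
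\]
The environment is called \emph{strongly sparse} if $\E\xi=\infty$.

The case $\xi=1$ is that of Kesten, Kozlov and Spitzer \cite{KKS}. Sparse
environments were introduced in \cite{MRS}, and the case $\E\xi<\infty$ was treated
in \cite{BDIMR}. The proof in \cite{BDIM} follows the route of \cite{KKS}. The walk
is encoded by a branching process, which is cut at its extinction times. The joint
tail of the length and the total progeny of one cycle is then found, building on a
series of estimates from \cite{BDIMR}. Functional limit theorems and a separate
analysis of the last gap finish the argument. None of these steps is needed here.

Section \ref{sec:main} states the results and compares them with the literature.
Section \ref{sec:chain} introduces the Markov chain that replaces the branching
process, and Section \ref{sec:strategy} describes how it is used. The central
estimate is in Section \ref{sec:transforms}, and the theorems are deduced from it
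in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries}

Put $\rho=(1-\lambda)/\lambda$ and $\rho_k=(1-\lambda_k)/\lambda_k$. Two
perpetuities will be used:
\[
Y\od\sum_{k\ge1}\rho_1\cdots\rho_{k-1}\xi_k,\qquad
R\od\sum_{k\ge1}\rho_1\cdots\rho_k\xi_k .
\]
We always take $Y$, $R$ and $(\xi,\rho)$ independent, so that $Y\od\xi+\rho Y$ and
$R\od\rho(\xi+R)$. Their tails are given by the following classical result
(\cite{Kesten}; \cite[Theorem 4.1]{Goldie}).

\smallskip
\noindent\textbf{Kesten--Goldie theorem.} \emph{Let $(A_k,B_k)$ be independent
copies of a vector $(A,B)$ with positive coordinates. Suppose that $\log A$ is
nonarithmetic and that $\E A^\alpha=1$, $\E A^\alpha\log^+A<\infty$ and
$\E B^\alpha<\infty$ for some $\alpha>0$. Then
$t^\alpha\P\{\sum_{k\ge1}A_1\cdots A_{k-1}B_k>t\}$ has a limit in $(0,\infty)$ as
$t\to\infty$.}

\subsection{Notation}

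Write $T_n=\inf\{k\ge0:X_k=n\}$ and $X_n^*=\max_{k\le n}X_k$. Throughout, we assume
\begin{itemize}
\item[($\xi$)] $\E\xi=\infty$ and $\P\{\xi>t\}\sim t^{-\beta}\ell(t)$ as
$t\to\infty$, with $\beta\in(0,1]$ and $\ell$ slowly varying.
\end{itemize}
For $\alpha>0$ consider the condition
\begin{itemize}
\item[($\rho$)] $\E\rho^\alpha=1$, $\E\rho^\alpha\log^+\rho<\infty$,
$\E(\rho\xi)^\alpha<\infty$, and $\log\rho$ is nonarithmetic.
\end{itemize}
As in \cite{BDIM}, there are five cases:
\begin{itemize}
\item[(A)] $\E\rho^\alpha<1$ and $\E(\rho\xi)^\alpha<\infty$ for some
$\alpha\in(\beta/2,\beta)$;
\item[(B1)] ($\rho$) holds with $\alpha=\beta/2$, and $\ell(t)\to\infty$;
\item[(B2)] ($\rho$) holds with $\alpha=\beta/2$, and
$\ell(t)\to\C_\ell\in(0,\infty)$;
\item[(B3)] ($\rho$) holds with $\alpha=\beta/2$, and $\ell(t)\to0$;
\item[(C)] ($\rho$) holds with $\alpha<\beta/2$.
\end{itemize}
In each case $\alpha<1$ and $\E\xi^\alpha<\infty$. Moreover,
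\begin{equation}\label{tails}
K:=\lim_{t\to\infty}t^\alpha\P\{R>t\}\in[0,\infty),\qquad
\sup_{t>0}t^\alpha\P\{Y>t\}<\infty .
\end{equation}
Under ($\rho$) this is the Kesten--Goldie theorem, and $K>0$. In case (A),
subadditivity of $x^\alpha$ gives $\E R^\alpha+\E Y^\alpha<\infty$, and $K=0$.
Define
\begin{equation}\label{const}
\C=\Gamma(1+\alpha)\,K\,\E\big[(\xi+\rho Y)^\alpha-(\rho Y)^\alpha\big],\qquad
\D=\begin{cases}0&\text{in (A), (B1)},\\ \C/\C_\ell&\text{in (B2)},\\
\C&\text{in (B3), (C)}.\end{cases}
\end{equation}
The expectation lies in $(0,\E\xi^\alpha]$. Let $\vartheta>0$ have Laplace transform
$\E e^{-s\vartheta}=1/\cosh\sqrt s$, and put $\C_\mu=\E\vartheta^{\beta/2}+\D$. For
a regularly varying function $b$ of positive index, $b^\leftarrow$ denotes an
asymptotic inverse. For a subordinator $L$ we put
$L^\leftarrow(t)=\inf\{v:L(v)>t\}$.

\subsection{Results for $\beta\in(0,1)$}

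In cases (A), (B1) and (B2), let $(L_1,L_2)$ be the drift-free bivariate
subordinator, independent of $\vartheta$, whose L\'evy measure $\mu$ satisfies
\[
\mu\{(u,v):u>x_1\text{ or }v>x_2\}=x_1^{-\beta}+\C_\mu x_2^{-\beta/2}
-\E\min(x_1^{-\beta},x_2^{-\beta/2}\vartheta^{\beta/2}),\quad x_1,x_2>0.
\]
This $\mu$ is the sum of two measures. One is the image of
$\beta x^{-\beta-1}{\rm d}x\,\P\{\vartheta\in{\rm d}y\}$ under
$(x,y)\mapsto(x,x^2y)$. The other sits on the vertical axis and has tail
$\D x^{-\beta/2}$. Hence $\E e^{-qL_1(1)-sL_2(1)}=e^{-\Psi_{\sqrt s}(q,s)}$, where
\begin{equation}\label{Psi}
\Psi_r(q,s)=\int_0^\infty\Big(1-\frac{e^{-qx}}{\cosh rx}\Big)\beta x^{-\beta-1}\dd x
+\Gamma(1-\alpha)\D s^\alpha .
\end{equation}
Put
\[
\chi(t)=L_2(L_1^\leftarrow(t)-)+\vartheta\big(t-L_1(L_1^\leftarrow(t)-)\big)^2,
\qquad\chi=\chi(1).
\]

\begin{thm}\label{t1}
Let $\beta\in(0,1)$ and assume {\rm(A)}, {\rm(B1)} or {\rm(B2)}. Then, as
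$n\to\infty$,
\[
\frac{T_n}{n^2}\dod2\chi,\qquad\frac{X_n^*}{n^{1/2}}\dod(2\chi)^{-1/2},\qquad
\frac{X_n}{n^{1/2}}\dod\zeta .
\]
The law of $\zeta$ differs from that of $(2\chi)^{-1/2}$. It is determined by the
following identity, valid for all $s>0$:
\begin{equation}\label{zeta}
\int_0^\infty se^{-st}\big(1-\E e^{-\sqrt{2t}\,\zeta}\big)\dd t
=\frac{\beta}{\Psi_{\sqrt s}(1,s)}\int_0^\infty\!\!\int_0^y e^{-x}
\frac{\cosh((y-x)\sqrt s)}{y^{\beta+1}\cosh(y\sqrt s)}\dd x\dd y .
\end{equation}
\end{thm}

Let $\widehat L_1$ and $\widehat L_2$ be independent drift-free subordinators whose
L\'evy measures have tails $x^{-\beta}$ and $\C x^{-\alpha}$.

\begin{thm}\label{t2}
Let $\beta\in(0,1)$ and assume {\rm(B3)} or {\rm(C)}. With
$b(n)=\P\{\xi>n\}^{-1/\alpha}$,
\[
\frac{T_n}{b(n)}\dod2\widehat L_2(\widehat L_1^\leftarrow(1)),\qquad
\frac{X_n}{b^\leftarrow(n)}\dod
\big(2\widehat L_2(\widehat L_1^\leftarrow(1))\big)^{-\alpha/\beta}.
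\]
\end{thm}

\subsection{Results for $\beta=1$}

Choose a measurable $a$ with $t\P\{\xi>a(t)\}\to1$. Put
$m(t)=\int_0^t\P\{\xi>x\}\dd x$ and $\pi(t)=m(a(t))$. Let $\pi^*$ be a de Bruijn
conjugate of $\pi$, so that $\pi^*$ is slowly varying and
$\pi^*(t)\pi(t\pi^*(t))\to1$. Here $L_2$ is the drift-free subordinator whose
L\'evy measure has tail $\C_\mu x^{-1/2}$, and $\widehat L_2$ is as above.

\begin{thm}\label{t3}
Let $\beta=1$ and assume {\rm(A)}, {\rm(B1)} or {\rm(B2)}. With
$b(n)=a(n\pi^*(n))^2$,
\[
T_n/b(n)\dod2L_2(1),\qquad X_n/b^\leftarrow(n)\dod(2L_2(1))^{-1/2}.
\]
\end{thm}

\begin{thm}\label{t4}
Let $\beta=1$ and assume {\rm(B3)} or {\rm(C)}. With
$b(n)=(n\pi^*(n))^{1/\alpha}$,
\[
T_n/b(n)\dod2\widehat L_2(1),\qquad
X_n/b^\leftarrow(n)\dod(2\widehat L_2(1))^{-\alpha}.
\]
\end{thm}

\subsection{Comparison to earlier limit theorems}

Theorems \ref{t1}--\ref{t4} correspond to Theorems 2.1--2.4 of \cite{BDIM}; we
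refer to the arXiv version throughout. The hypotheses there imply ours. In case
(A), take $\alpha$ slightly larger than $\beta/2$. The conditions $(\xi\rho1)$ and
$(\xi\rho2)$ of \cite{BDIM} are not needed, and under ($\rho$) neither are the
moments of $\rho$ and $\rho\xi$ of order above $\alpha$. Our $\C$ equals the
implicitly defined constant $\C_Z(\alpha)$ of \cite{BDIM}, see Section
\ref{sec:const}.

Three points in the statements of \cite{BDIM} require correction.
\begin{enumerate}
\item Theorem 2.1 there asserts that $X_n/n^{1/2}\dod(2\chi)^{-1/2}$. By Theorem
\ref{t1}, this is false for $X_n$ and true for $X_n^*$. Inverting $T_n$ gives the
maximum, and inside a gap of length comparable to $n^{1/2}$ the walk does not stay
close to its maximum.
\item In case (B2), $\C_\mu$ is printed as $\C_\ell\E\vartheta^{\beta/2}+\C_Z$. This
must be divided by $\C_\ell$, because the normalization satisfies
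$ta(t)^{-\beta}\to1/\C_\ell$ rather than $1$.
\item In Theorem 2.4 there, $L_2$ should read $\widehat L_2$.
\end{enumerate}

The later article \cite{BDK} proves weak quenched limit theorems for the centered
hitting times when the gaps dominate, under different moment conditions. It does
not cover the cases in which the drifts contribute to the limit.

Several ingredients of our proof are known. Continued fractions for quenched
transforms of hitting times are standard, see \cite{CGZ}. Their continuous
counterpart, Kotani's formula, was used by Kawazu and Tanaka \cite{KT} to obtain
stable limits for a diffusion in a drifted Brownian potential. For $\xi=1$ the
recursion \eqref{rec} below is essentially that of Derrida and Hilhorst \cite{DH},
whose singularity of order $\theta^{2\alpha}$ in a Lyapunov exponent was
established in \cite{GGG}. The expectation in \eqref{const} comes from Goldie's
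implicit renewal theory \cite{Goldie}, and for $\xi=1$ the number
$\Gamma(1-\alpha)\C$ is the constant found by Enriquez, Sabot and Zindy \cite{ESZ}.
Proposition \ref{p:T} is an asymptotic version of the Montroll--Weiss formula
\cite{MW}. The step for which we know no precedent is the use of the test function
\eqref{h} together with the restarted chain of Section \ref{sec:restart}.

\section{An associated Markov chain}\label{sec:chain}

\subsection{The construction}

Give the edge $(-1,0)$ resistance $1$. The edges to the right of $0$ then have total
resistance $\sum_{k\ge1}\rho_1\cdots\rho_k\xi_k<\infty$. In particular,
$\rho_1\cdots\rho_k\to0$ a.s., so the edges to the left of $0$ have infinite total
resistance. Therefore $X_n\to+\infty$ a.s., and only finitely many steps are made
to the left of $0$. Erasing these steps changes $T_n$, $X_n$ and $X_n^*$ by amounts
which are a.s.\ bounded in $n$, and it produces the walk with $\omega_0=1$.
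\emph{From now on $X$ is this reflected walk.}

Fix $\theta>0$ and put $z=1/\cosh\theta$ and $u(n)=1/\E_\omega z^{T_n}$. The
function $u$ is increasing, $u(0)=1$ and $u(1)=\cosh\theta$. By the strong Markov
property, the time needed to go from $i$ to $n>i$ has generating function
$u(i)/u(n)$. Conditioning on the first step from $n$ towards the target $n+1$ gives
\begin{equation}\label{ueq}
\omega_nu(n+1)+(1-\omega_n)u(n-1)=u(n)\cosh\theta,\qquad n\ge1 .
\end{equation}
Define $\eta_k=\theta^{-1}\tanh(\theta\xi_k)\le\xi_k$, $y_0=0$ and
\[
y_k=\frac{\cosh\theta-u(S_k-1)/u(S_k)}{\theta\sinh\theta}>0,\qquad k\ge1 .
\]

\begin{lem}\label{l:rec}
For $k\ge0$ and $0\le j\le\xi_{k+1}$,
\begin{gather}
u(S_k+j)=u(S_k)\big(\cosh j\theta+\theta\rho_{k+1}y_k\sinh j\theta\big),
\label{gap}\\
y_{k+1}=\frac{\eta_{k+1}+\rho_{k+1}y_k}{1+\theta^2\rho_{k+1}\eta_{k+1}y_k}.
\label{rec}
\end{gather}
\end{lem}

\begin{proof}
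Formula \eqref{gap} is trivial for $j=0$. For $j=1$ it is \eqref{ueq} at $n=S_k$,
or $u(1)=\cosh\theta$ if $k=0$. Inside the gap, \eqref{ueq} reads
$u(n+1)+u(n-1)=2u(n)\cosh\theta$, which $\cosh j\theta$ and $\sinh j\theta$ both
solve. This proves \eqref{gap}. By the addition formulas,
\[
u(S_k+j)\cosh\theta-u(S_k+j-1)
=u(S_k)\big(\sinh j\theta+\theta\rho_{k+1}y_k\cosh j\theta\big)\sinh\theta .
\]
Take $j=\xi_{k+1}$ and divide by $u(S_{k+1})\theta\sinh\theta$ to get \eqref{rec}.
\end{proof}

\subsection{The restarted chain}\label{sec:restart}

Fix also $q\ge0$ and put $\Pi_k=e^{-qS_k}/u(S_k)\le z^k$. The pair $(\Pi_k,y_k)$
depends only on $(\xi_j,\rho_j)_{1\le j\le k}$. Define a number $p$ and the law of a
random variable $V\ge0$ by
\begin{equation}\label{defV}
\frac1p=\sum_{k\ge0}\E\Pi_k,\qquad
\E\varphi(V)=p\sum_{k\ge0}\E[\Pi_k\varphi(y_k)] .
\end{equation}
Take $V$ independent of $(\xi,\rho,R)$ and write
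\[
\eta=\frac{\tanh\theta\xi}{\theta},\quad w=\frac{e^{-q\xi}}{\cosh\theta\xi},\quad
W=\frac{w}{1+\theta^2\rho\eta V},\quad
V'=\frac{\eta+\rho V}{1+\theta^2\rho\eta V}.
\]
By Lemma \ref{l:rec}, the pair $(\Pi_{k+1}/\Pi_k,y_{k+1})$ is the same function of
$(y_k,\xi_{k+1},\rho_{k+1})$ as $(W,V')$ is of $(V,\xi,\rho)$. Separating the term
$k=0$ in \eqref{defV} therefore gives, for bounded measurable $\varphi$,
\begin{equation}\label{fix}
\E\varphi(V)=p\,\varphi(0)+\E[W\varphi(V')].
\end{equation}

\begin{lem}\label{l:V}
The variable $V$ is stochastically dominated by $Y$, and $V\dod Y$ as
$(q,\theta)\to0$.
\end{lem}

\begin{proof}
Taking $\varphi=1$ in \eqref{fix} gives $p=\E(1-W)$. So \eqref{fix} says that
$V\od\varepsilon V'$, where $\varepsilon$ is a Bernoulli variable with conditional
mean $W$. In other words, $V$ is stationary for the chain \eqref{rec} restarted at
$0$ with probability $1-W$. Since $\varepsilon V'\le\xi+\rho V$, iteration shows
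that $V$ is stochastically dominated by
\[
\xi_1+\rho_1\xi_2+\dots+\rho_1\cdots\rho_{k-1}\xi_k+\rho_1\cdots\rho_kV,
\]
with $V$ independent of the other variables. This converges in law to $Y$ as
$k\to\infty$, which proves the first claim.

Consequently the laws of $V$ are tight, and $\varepsilon V'-(\xi+\rho V)\to0$ in
probability as $(q,\theta)\to0$. Every limit law thus solves $V\od\xi+\rho V$. By
the same iteration, it is the law of $Y$.
\end{proof}

Using quantile functions of one uniform variable, independent of $(\xi,\rho,R)$, we
may and do assume that
\begin{equation}\label{couple}
V\le Y\qquad\text{and}\qquad V\to Y\quad\text{a.s.\ as }(q,\theta)\to0 .
\end{equation}

\section{The strategy of the proofs}\label{sec:strategy}

We evaluate $T$ at a geometric site. By Lemma \ref{l:rec}, the Laplace transform of
the result is $1/p$ times an elementary expectation, so the task is to find the
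asymptotics of $p$. The formula $p=\E(1-W)$ does not help, because under ($\rho$)
it depends on the rare values of $V$ of order $\theta^{-2}$. We apply \eqref{fix}
instead to
\begin{equation}\label{h}
h(y)=\E\frac1{1+\theta^2yR}.
\end{equation}
The reason for this choice is the identity
\[
\E\Big[\frac1{1+\theta^2\rho\xi y}\,
h\Big(\frac{\rho y}{1+\theta^2\rho\xi y}\Big)\Big]
=\E\frac1{1+\theta^2y\rho(\xi+R)}=h(y).
\]
For large $y$ the left side is almost the expectation in \eqref{fix}, so large
values of $V$ cancel. For bounded values, Lemma \ref{l:V} and the tail of $R$ give
everything.

Two elementary lemmas will be needed. Put $f(x)=x/(1+x)$ and $F(x)=\E f(xR)$. Note
that
\begin{equation}\label{f}
f(x)\le\min(x,x^\alpha),\qquad
0\le\frac1{1+x}-\frac1{1+x+y}\le f(y),\qquad x,y\ge0 .
\end{equation}
Below, $C$ denotes constants which depend only on the law of $(\xi,\rho)$ and on
$\alpha$.

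\begin{lem}\label{l:F}
We have $F(x)+\E f(xY)\le Cx^\alpha$ for all $x\ge0$. As $x\downarrow0$,
$x^{-\alpha}F(x)\to K':=\Gamma(1-\alpha)\Gamma(1+\alpha)K$.
\end{lem}

\begin{proof}
Write $F(x)=\int_0^\infty(1+t)^{-2}\P\{R>t/x\}\dd t$, and similarly for $Y$. Now use
\eqref{tails}, dominated convergence and
$\int_0^\infty t^{-\alpha}(1+t)^{-2}\dd t=\Gamma(1-\alpha)\Gamma(1+\alpha)$.
\end{proof}

\begin{lem}\label{l:tauber}
Let $g_n:(0,\infty)\to[0,1]$ be monotone functions whose Laplace transforms
converge at every positive point. Then the limit is the Laplace transform of a
monotone function $g$, and $g_n\to g$ at the continuity points of $g$.
\end{lem}

\begin{proof}
Combine Helly's selection theorem with uniqueness of Laplace transforms.
\end{proof}

\section{The asymptotic behavior of the transforms}\label{sec:transforms}

All limits in this section are taken as $(q,\theta)\to0$. Put
\[
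\Phi=\E(1-w)+\Gamma(1-\alpha)\,\C\,\theta^{2\alpha}.
\]
Then $\theta^{2\alpha}=O(\Phi)$. Under ($\rho$) this holds because $\C>0$. In case
(A) it follows from $\Phi\ge(1-1/\cosh1)\P\{\xi>1/\theta\}$ and $2\alpha>\beta$.

\subsection{The hitting times}

\begin{prop}\label{p:key}
We have $p\sim\Phi$.
\end{prop}

\begin{proof}
Apply \eqref{fix} to the function \eqref{h}. Since $h(0)=1$ and
$R\od\rho(\xi+R)$,
\[
p=\E h(V)-\E[Wh(V')]
=\E\Big[\frac1{1+\theta^2V\rho(\xi+R)}
-\frac{w}{1+\theta^2V\rho(\eta+R)+\theta^2\eta R}\Big].
\]
Replace $\xi$ by $\eta$ in the first denominator. By \eqref{f}, \eqref{couple} and
Lemma \ref{l:F}, the error is at most
\[
\E f\big(\theta^2Y\rho(\xi-\eta)\big)\le
C\theta^{2\alpha}\,\E(\rho(\xi-\eta))^\alpha=o(\theta^{2\alpha}).
\]
The last step is dominated convergence, as $\eta\to\xi$ and
$\E(\rho\xi)^\alpha<\infty$. Thus $p=\E D(V)+o(\Phi)$, where
\[
D(y)=\E\Big[\frac1{1+\theta^2y\rho(\eta+R)}
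-\frac{w}{1+\theta^2y\rho(\eta+R)+\theta^2\eta R}\Big].
\]
The two denominators now differ only by $\theta^2\eta R$. So \eqref{f} and Lemma
\ref{l:F} give, \emph{uniformly in $y\ge0$},
\begin{equation}\label{bound}
0\le D(y)\le\E(1-w)+\E F(\theta^2\xi)\le
\E(1-w)+C\theta^{2\alpha}\E\xi^\alpha=O(\Phi).
\end{equation}

Next, let $y$ tend to a finite limit $y_*$ as $(q,\theta)\to0$. Deleting
$\theta^2y\rho\eta$ from both denominators changes $D(y)$ by at most
$2\E f(\theta^2y\rho\xi)$. This is $o(\theta^{2\alpha})$ by the first inequality in
\eqref{f} and dominated convergence. After the deletion we are left with
\[
\E(1-w)+\E\big[wF(\theta^2(\eta+\rho y))-F(\theta^2\rho y)\big].
\]
By Lemma \ref{l:F} and dominated convergence,
\begin{equation}\label{local}
D(y)=\E(1-w)+\theta^{2\alpha}(G(y_*)+o(1)),\qquad
G(y):=K'\,\E\big[(\xi+\rho y)^\alpha-(\rho y)^\alpha\big].
\end{equation}
Here $0\le G\le K'\E\xi^\alpha$ and $\E G(Y)=\Gamma(1-\alpha)\C$.

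The random variable $\big(D(V)-\E(1-w)-\theta^{2\alpha}G(Y)\big)/\Phi$ is uniformly
bounded by \eqref{bound}. It tends to $0$ a.s.\ by \eqref{couple} and
\eqref{local}. Taking expectations gives $\E D(V)\sim\Phi$.
\end{proof}

From now on $q>0$. Let $N$ be independent of everything else, with
$\P\{N\ge j\}=e^{-qj}$ for $j\ge0$. Put
\[
I=q\int_0^\infty\frac{e^{-qx}}{\cosh\theta x}\,\P\{\xi>x\}\dd x,\qquad
J=\theta\int_0^\infty\frac{e^{-qx}\tanh\theta x}{\cosh\theta x}\,\P\{\xi>x\}\dd x .
\]
Integration by parts gives $\E(1-w)=I+J$, so that
$\Phi=I+J+\Gamma(1-\alpha)\C\theta^{2\alpha}$.

\begin{prop}\label{p:T}
We have $\E z^{T_N}=I/\Phi+o(1)$.
\end{prop}

\begin{proof}
Split according to the gap containing $N$. By \eqref{gap} and \eqref{defV},
\[
\E z^{T_N}=\frac{1-e^{-q}}p\,\E\sum_{j=0}^{\xi-1}
\frac{e^{-qj}}{\cosh j\theta+\theta\rho V\sinh j\theta}.
\]
Deleting the term with $\sinh$ changes the $j$th summand by at most
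$e^{-qj}f(\theta^2\rho\xi Y)$. The total change is at most
$Cp^{-1}\theta^{2\alpha}\E[(1-e^{-q\xi})(\rho\xi)^\alpha]=o(1)$. What remains is
$(1+o(1))I/p$, because $e^{-qx}/\cosh\theta x$ varies by a factor of at most
$e^{q+\theta}$ on each interval $[j,j+1]$. Finally, $p\sim\Phi$ and $I\le\Phi$.
\end{proof}

\subsection{The position}

This subsection is needed only for the assertions about $X_n$. Let $M$ be
independent of everything else, with $\P\{M\ge j\}=z^j$ for $j\ge0$. Then
$\E z^{T_N}=\P\{T_N\le M\}=\P\{N\le X^*_M\}$, so Proposition \ref{p:T} also reads
\begin{equation}\label{max}
1-\E e^{-qX_M^*}=I/\Phi+o(1).
\end{equation}
Put
\[
\widetilde I=q\,\E\int_0^\xi e^{-qx}\,
\frac{\cosh((\xi-x)\theta)}{\cosh\xi\theta}\dd x,\qquad
I_0=q\int_0^\infty e^{-(q+\theta)x}\,\P\{\xi>x\}\dd x .
\]
For $0<x<y$,
\begin{equation}\label{ratio}
e^{-x\theta}<\frac{\cosh((y-x)\theta)}{\cosh y\theta}
=\frac1{\cosh x\theta+\sinh x\theta\,\tanh((y-x)\theta)}<\frac1{\cosh x\theta},
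\end{equation}
whence $I_0\le\widetilde I\le I$.

\begin{prop}\label{p:X}
We have $1-\E e^{-qX_M}=\widetilde I/\Phi+o(1)$.
\end{prop}

\begin{proof}
Put $e_t(n)=\P_\omega\{X_t+X_{t+1}>2n\}$ and
$H(n)=\P_\omega\{X_M+X_{M+1}>2n\}$. Then $\E H(N)$ lies between $\P\{N<X_M\}$ and
$\P\{N\le X_M\}$, so $\E H(N)=1-\E e^{-qX_M}+O(q)$.

\emph{Unmarked sites.} If $n\ge1$ is unmarked, then $e_0(n)=0$ and
\[
2e_{t+1}(n)=\P_\omega\{X_{t+1}\ge n+1\}+\P_\omega\{X_{t+1}\ge n\}
=e_t(n+1)+e_t(n-1).
\]
The second equality holds because the steps $n\to n+1$ and $n\to n-1$ are equally
likely. Hence $H(n+1)+H(n-1)=2H(n)\cosh\theta$. Writing $\xi$ for $\xi_{k+1}$, we
get
\begin{equation}\label{interp}
H(S_k+j)=\frac{\sinh((\xi-j)\theta)}{\sinh\xi\theta}H(S_k)
+\frac{\sinh j\theta}{\sinh\xi\theta}H(S_{k+1}),\qquad0\le j\le\xi .
\end{equation}

\emph{Marked sites.} Put $R_k=\sum_{j>k}\rho_{k+1}\cdots\rho_j\xi_j$. We claim that
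\begin{equation}\label{marked}
0\le1-u(S_k)H(S_k)\le\min(1,\theta^2y_kR_k).
\end{equation}
This is trivial for $k=0$. For $k\ge1$, note that
$1/u(S_k)=\P_\omega\{T_{S_k}\le M\}$. By lack of memory, $1-u(S_k)H(S_k)$ is the
probability that, for the walk started at $S_k$, the step from time $M$ to $M+1$
belongs to an excursion to the left of $S_k$. By the gambler's ruin formula, at each
visit to $S_k$ the walk escapes for good with probability $(1-\lambda_{k+1})/R_k$.
So the mean number of left excursions is $R_k$. Given that $M$ is not smaller than
the starting time of such an excursion, the excursion contains step $M$ with
probability $1-zu(S_k-1)/u(S_k)=y_k\theta\tanh\theta\le\theta^2y_k$. This proves
\eqref{marked}.

\emph{Summation.} Let $\delta_k=\min(1,\theta^2(y_kR_k+\xi_{k+1}R_{k+1}))$. We have
$R_k=\rho_{k+1}(\xi_{k+1}+R_{k+1})$ and $y_{k+1}\le\xi_{k+1}+\rho_{k+1}y_k$. So
\eqref{marked} and \eqref{gap} give
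\[
|u(S_k)H(S_k)-1|\le\delta_k,\qquad
|u(S_k)H(S_{k+1})-1/\cosh\xi\theta|\le2\delta_k .
\]
By \eqref{interp} and the addition formulas, $u(S_k)H(S_k+j)$ is within $3\delta_k$
of $\cosh((\xi-j)\theta)/\cosh\xi\theta$. Summing as in Proposition \ref{p:T}, we
find that $\E H(N)$ equals $(1+o(1))\widetilde I/p$ up to an error of at most
\[
\frac3p\,\E\big[(1-e^{-q\xi})
\min\big(1,\theta^2Y\rho\xi+\theta^2(\xi+\rho Y)R\big)\big].
\]
Conditionally on $Y$, this expectation is at most $\E(1-e^{-q\xi})\le\Phi$. By
Lemma \ref{l:F} it is also at most
\[
C\theta^{2\alpha}\,\E\big[(1-e^{-q\xi})
\big((Y\rho\xi)^\alpha+(\xi+\rho Y)^\alpha\big)\,\big|\,Y\big]=o(\Phi)
\quad\text{a.s.}
\]
The error is therefore $o(1)$ by bounded convergence.
\end{proof}

\section{The proofs}\label{sec:proofs}

Only computations with regularly varying functions remain. We let $n\to\infty$
through the reals, and put $b(n)=n^2$ in Theorem \ref{t1}. In the four theorems,
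respectively, let
\[
\Theta(t)=\chi(t),\ \ \widehat L_2(\widehat L_1^\leftarrow(t)),\ \ L_2(t),\ \
\widehat L_2(t);\qquad\gamma=2,\ \ \beta/\alpha,\ \ 2,\ \ 1/\alpha .
\]
Then $b$ is regularly varying of index $\gamma$, and $0<\Theta(1)<\infty$ a.s. The
scaling of the L\'evy measures gives $\Theta(t)\od t^\gamma\Theta(1)$. Put
\[
(k_n,a_n)=\big(1/\P\{\xi>n\},\,n\big)\ \text{ if }\beta<1,\qquad
(k_n,a_n)=\big(n\pi^*(n),\,a(n\pi^*(n))\big)\ \text{ if }\beta=1 .
\]
Thus $k_n\P\{\xi>a_n\}\to1$. In Theorems \ref{t1} and \ref{t3} we have
$b(n)=a_n^2$. In Theorems \ref{t2} and \ref{t4} we have $b(n)=k_n^{1/\alpha}$, and
so $(a_n^2/b(n))^\alpha\sim a_n^{2\alpha-\beta}\ell(a_n)\to0$.

Fix $q,s>0$. We use Section \ref{sec:transforms} with $q/n$ in place of $q$ and with
$\cosh\theta=e^{s/(2b(n))}$, so that $\theta^2\sim s/b(n)$. Then
\begin{equation}\label{scales}
k_n\,\C\,\theta^{2\alpha}\to\D s^\alpha,\qquad
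a_n\theta\to r:=\begin{cases}\sqrt s&\text{in Theorems \ref{t1} and \ref{t3}},\\
0&\text{in Theorems \ref{t2} and \ref{t4}}.\end{cases}
\end{equation}
In the next two subsections we check that
\begin{equation}\label{goal}
\frac I\Phi\to\int_0^\infty qe^{-qt}\,\E e^{-s\Theta(t)}\dd t .
\end{equation}
This gives the limits of $T_n$ and $X_n^*$. Indeed, Proposition \ref{p:T} says that
\[
\int_0^\infty qe^{-qt}\,\E\exp\Big(-\frac{sT_{[nt]}}{2b(n)}\Big)\dd t
=\frac I\Phi+o(1).
\]
The expectation on the left is monotone in $t$, and $\E e^{-s\Theta(t)}$ is
continuous in $t$. Lemma \ref{l:tauber} at $t=1$ yields the first relation in
\begin{equation}\label{done}
T_n/b(n)\dod2\Theta(1),\qquad
X_n^*/b^\leftarrow(n)\dod(2\Theta(1))^{-1/\gamma}.
\end{equation}
The second follows from the first because $\{X_n^*\ge j\}=\{T_j\le n\}$.

\subsection{The case $\beta\in(0,1)$}\label{sec:less}

We have $k_n\P\{\xi>nx\}\to x^{-\beta}$. By Potter's bound
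\cite[Theorem 1.5.6]{BGT}, the left side is $O(1+x^{-\beta'})$ uniformly in $x>0$,
for any $\beta'\in(\beta,1)$. Substitute $nx$ for $x$ in $I$ and $J$. Dominated
convergence, \eqref{scales} and an integration by parts give
\[
k_nI\to q\int_0^\infty\frac{e^{-qx}}{\cosh rx}\,x^{-\beta}\dd x,\qquad
k_n\Phi\to\Psi_r(q,s).
\]

Now consider the right side of \eqref{goal} in Theorem \ref{t1}. Since $L_1$ has no
drift, the intervals $[L_1(v-),L_1(v))$ over its jump times $v$ cover almost all of
$(0,\infty)$. On such an interval $L_1^\leftarrow=v$. Averaging over $\vartheta$ and
applying the compensation formula for the jumps, we obtain
\begin{align*}
\int_0^\infty e^{-qt}\,\E e^{-s\Theta(t)}\dd t
&=\E\sum_ve^{-qL_1(v-)-sL_2(v-)}
\int_0^{L_1(v)-L_1(v-)}\frac{e^{-qx}}{\cosh rx}\dd x\\
&=\frac1{\Psi_r(q,s)}\int_0^\infty\frac{e^{-qx}}{\cosh rx}\,x^{-\beta}\dd x .
\end{align*}
In Theorem \ref{t2} the same computation holds with $r=0$, because
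$(\widehat L_1,\widehat L_2)$ has Laplace exponent $\Psi_0$ and its coordinates have
no common jumps. This proves \eqref{goal}.

In Theorem \ref{t2} we have $n\theta\to0$, so $k_nI_0$ has the same limit as $k_nI$.
Hence $\widetilde I\sim I$ in that theorem.

\subsection{The case $\beta=1$}\label{sec:one}

Here $m$ is slowly varying and $t\P\{\xi>t\}=o(m(t))$, see
\cite[Proposition 1.5.9a]{BGT}. By the definition of $\pi^*$, $k_nm(a_n)\sim n$.
Hence $a_n/n\sim a_n\P\{\xi>a_n\}/m(a_n)\to0$. For every $c>1$ and all large $n$,
\[
m(a_n)\le m(n)\le m(ca_n)+n\P\{\xi>ca_n\}\sim(1+1/c)\,m(a_n).
\]
Therefore $m(n)\sim m(a_n)\sim n/k_n$.

By Karamata's theorem \cite[Theorem 1.7.1]{BGT},
$\int_0^\infty e^{-x/v}\P\{\xi>x\}\dd x\sim m(v)$ as $v\to\infty$. Take $v=n/q$ to
bound $I$ from above, and $v=(q/n+\theta)^{-1}$ to evaluate $I_0$. Both values lie
between a positive multiple of $a_n$ and $n/q$. It follows that $k_nI_0$,
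$k_n\widetilde I$ and $k_nI$ all tend to $q$. In particular, $\widetilde I\sim I$.

For $J$ we use the identity
\begin{equation}\label{moment}
\int_0^\infty\frac{\tanh x}{\cosh x}\,x^{-2\kappa}\dd x
=\E\int_0^\infty(1-e^{-x^2\vartheta})\,2\kappa x^{-2\kappa-1}\dd x
=\Gamma(1-\kappa)\E\vartheta^\kappa,\quad0<\kappa<1 .
\end{equation}
Substituting $x/\theta$ for $x$ gives
\[
k_nJ=k_n\P\{\xi>1/\theta\}\int_0^\infty\frac{\tanh x}{\cosh x}\,
e^{-qx/(n\theta)}\,\frac{\P\{\xi>x/\theta\}}{\P\{\xi>1/\theta\}}\dd x .
\]
The factor in front tends to $r$. By Potter's bound, the last ratio is
$O(1+x^{-3/2})$, so the integral is bounded. If $r>0$, then $n\theta\to\infty$ and
the integral tends to \eqref{moment} with $\kappa=1/2$. In both cases
\[
\frac I\Phi\to\frac q{q+\Gamma(1/2)\E\vartheta^{1/2}\,r+\Gamma(1-\alpha)\D s^\alpha}.
\]
The sum of the last two terms in the denominator is the Laplace exponent of the
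subordinator $\Theta$. This proves \eqref{goal}.

\subsection{From the maximum to the position}

Two copies of the walk which start at sites of equal parity cannot cross without
meeting. Since $X_2\ge0=X_0$, it follows that $X_{2j}$ is stochastically increasing
in $j$. Hence
\[
g_n(t)=1-\E\exp\big(-qX_{2[b(n)t]}/n\big)
\]
is monotone in $t$. We may take $M=[2b(n)\mathcal E/s]$ with $\mathcal E$ standard
exponential. Then $|M-2[b(n)\mathcal E/s]|\le1$, and Proposition \ref{p:X} gives
\begin{equation}\label{gn}
\int_0^\infty se^{-st}g_n(t)\dd t=\widetilde I/\Phi+o(1).
\end{equation}
Applying the same reasoning to \eqref{max} and using \eqref{done}, we get
\begin{equation}\label{gstar}
\int_0^\infty se^{-st}\big(1-\E e^{-q(t/\Theta(1))^{1/\gamma}}\big)\dd t
=\lim I/\Phi .
\end{equation}

\begin{proof}[End of the proofs of Theorems \ref{t2}, \ref{t3} and \ref{t4}]
In these theorems $\widetilde I\sim I$. So \eqref{gn}, \eqref{gstar} and Lemma
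\ref{l:tauber} at $t=1/2$ show that
$X_{2[b(n)/2]}/n\dod(2\Theta(1))^{-1/\gamma}$. We may replace $b$ by an
asymptotically equivalent function which is continuous and strictly increasing.
Taking $n=b^\leftarrow(j)$ then gives the stated limit of $X_j/b^\leftarrow(j)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t1}]
Take $q=1$. We have
\[
k_n\widetilde I=\int_0^\infty e^{-x}\,k_n\E\Big[
\frac{\cosh((\xi/n-x)n\theta)}{\cosh((\xi/n)n\theta)};\ \xi/n>x\Big]\dd x .
\]
For each $x>0$, the measures $k_n\P\{\xi/n\in{\rm d}y\}$ on $(x,\infty)$ converge
weakly to $\beta y^{-\beta-1}{\rm d}y$. The fraction is at most $1$, and
$n\theta\to\sqrt s$. By the bound used in Section \ref{sec:less},
$\widetilde I/\Phi$ tends to the right side of \eqref{zeta}.

By \eqref{gn} and Lemma \ref{l:tauber}, $g_n(t)$ converges for all but countably
many $t$. Taking $n=(j/(2t))^{1/2}$, we see that the Laplace transforms of
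$X_j/j^{1/2}$ converge at a dense set of points $\sqrt{2t}$. These variables are
tight, because $0\le X_j\le X_j^*$. So they converge in law to some $\zeta$, which
satisfies \eqref{zeta}. That identity determines the law of $\zeta$ by uniqueness of
Laplace transforms.

Finally, by \eqref{gstar}, the variable $(2\chi)^{-1/2}$ satisfies \eqref{zeta}
with $1/\cosh(x\sqrt s)$ in place of the ratio of hyperbolic cosines. By
\eqref{ratio}, this makes the right side strictly larger. The two laws are therefore
different.
\end{proof}

\subsection{The constant}\label{sec:const}

The proofs are complete. This subsection only translates our constant into the
notation of \cite{BDIM}, under the hypotheses of that article. The constant matters
in cases (B2), (B3) and (C); put $\C_\ell=0$ in the last two.

Let $Z$ be the branching process of \cite{BDIM}. Let $\tau$ be the first $k\ge1$
with $Z_{S_k}=0$, which has finite mean, and put
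$\overline W=\sum_{i\le S_\tau}Z_i$. The constant $\C_Z(\alpha)$ is characterized by
\cite[Lemma 5.6]{BDIM}:
\begin{equation}\label{theirs}
t^\alpha\P\{\overline W>t\}\to
\E\tau\,\big(\C_\ell\E\vartheta^\alpha+\C_Z(\alpha)\big).
\end{equation}
For the reflected walk, $T_{S_k}\od\Sigma_k:=S_k+2\sum_{i<S_k}Z_i$. Taking $q=0$ in
\eqref{defV} and using regeneration at $\tau$, we get
\[
\frac1p=\sum_{k\ge0}\E z^{\Sigma_k}
=\frac{\E\sum_{k<\tau}z^{\Sigma_k}}{1-\E z^{S_\tau+2\overline W}} .
\]
The numerator tends to $\E\tau$ as $\theta\to0$. Also
$1-\E z^{S_\tau}=o(\theta^{2\alpha})$, because
$\E S_\tau^\alpha\le\E\tau\,\E\xi^\alpha<\infty$ by Wald's identity. So
\eqref{theirs} implies
\[
\theta^{-2\alpha}p\to\Gamma(1-\alpha)\big(\C_\ell\E\vartheta^\alpha+\C_Z(\alpha)\big).
\]
Proposition \ref{p:key} and \eqref{moment} give the same limit with $\C$ in place
of $\C_Z(\alpha)$. Hence $\C=\C_Z(\alpha)$.

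\end{document}
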